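\documentclass[11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz-cd}
\usepackage[colorlinks=true,linkcolor=purple,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\age}{age}
\newcommand{\virt}{\operatorname{virt}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Rder}{\mathrm{R}}
\newcommand{\Tan}{\mathrm{T}}
\newcommand{\Kup}{\mathsf{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Ccal}{\mathcal{C}}
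\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\Pfrak}{\mathfrak{P}}
\newcommand{\Sfrak}{\mathfrak{S}}
\newcommand{\Tfrak}{\mathfrak{T}}
\newcommand{\Zfrak}{\mathfrak{Z}}
\newcommand{\Ptw}{\widetilde{\mathfrak{P}}}
\newcommand{\Stw}{\widetilde{\mathfrak{S}}}

\title[The local-orbifold correspondence via flat sections]{The local-orbifold correspondence\\ via flat sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the genus zero local-orbifold correspondence for simple normal crossings pairs, due to Battistella, Nabijou, Tseng and You. A line bundle on a rational nodal curve has a unique logarithmic connection with a pole at a chosen marking. Differentiating the equation of a divisor produces a section of a vector bundle, whose Euler class gives the local theory and whose zero locus gives the orbifold theory. The proof uses neither degeneration nor localisation, and does not assume the case of a smooth divisor.
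\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\noindent Consider a smooth complex projective variety $X$, together with smooth nef divisors $D_1,\ldots,D_n$ whose sum $D$ has simple normal crossings. Rational curves which meet each $D_i$ at a single point can be counted using the multi-root stack $X_{D,\vec r}$. Tseng and You conjectured \cite[Conjecture~1.8]{TY20}, and Battistella, Nabijou, Tseng and You proved \cite[Theorem~A]{BNTY}, that the resulting counts are local invariants of $\oplus_{i=1}^n\OO_X(-D_i)$. We give a direct proof of this correspondence.\medskip

\begin{customthm}{A}[Theorem~\ref{thm: correspondence}]\label{thm: main}
Suppose that $d_i:=D_i\cdot\beta>0$ and $r_i>d_i$ for every $i$. Write $\{1,\ldots,n\}=I_1\sqcup\ldots\sqcup I_m$, and give the marking $x_j$ contact order $d_i$ with $D_i$ for each $i\in I_j$. Then in the rational Chow group of $\Kup_{0,m}(X,\beta)$ we have
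\[
\rho_\star[\Kup^{\max}_{0,(I_1,\ldots,I_m)}(X_{D,\vec r},\beta)]^{\virt}
=\bigg(\prod_{j=1}^m\prod_{i\in I_j}(-1)^{d_i-1}\ev_j^\star D_i\bigg)\cap[\Kup_{0,m}(\oplus_{i=1}^n\OO_X(-D_i),\beta)]^{\virt}
\]
where $\rho$ sends a twisted stable map to its coarse map.
\end{customthm}\medskip

\noindent The statement in \cite{BNTY}, where the $r_i$ are pairwise coprime and sufficiently large, is a special case.

\subsection*{Tangency as a differential equation}
View a polynomial of degree at most $d$ as a section of $\OO_{\PP^1}(d)$. It vanishes to order $d$ at infinity if and only if its derivative is zero. Our proof consists of extending this remark to nodal curves.

A line bundle $L$ on a genus zero prestable curve with a marking $x$ has exactly one connection
\[ \nabla\colon L\to L\otimes\omega(x), \]
because $\omega(x)$ has no cohomology. If $s$ is the equation of $D_i$ and $L=f^\star\OO_X(D_i)$, then $\nabla s$ is a section of the vector bundle $\pi_\star(L\otimes\omega(x))$ on the moduli space. By Serre duality, the Euler class of this bundle is the factor which $D_i$ contributes to the right-hand side of Theorem~\ref{thm: main}, including the sign and the evaluation class. The left-hand side counts solutions $t$ of $s=t^{r_i}$. So we have to compare the two equations
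\[ \nabla s=0\qquad\text{and}\qquad s=t^{r_i}. \]
On smooth curves they impose the same condition on $s$. On the stack of all triples $(C,L,s)$, a count of zeros (Lemma~\ref{lem: nodal}) shows that nodal curves contribute to neither.

\subsection*{Relation to previous work}
The proof in \cite{BNTY} is an induction on $n$. Its base case combines the local-logarithmic correspondence \cite{vGGR} with the relative-orbifold comparison \cite{ACW}. Its induction step uses the orbifold degeneration formula, two vanishing arguments and a localisation computation. A second proof in \cite{BNTY} replaces the induction step by a product formula, under a convexity hypothesis. The product formula was later established without this hypothesis \cite[Theorem~Z]{BNR}, but that route still takes the smooth divisor case as input. Wang and You have extended the correspondence for smooth pairs beyond maximal contact \cite{WY24}, most recently by a logarithmic degeneration argument \cite{WY26}. None of these results is used here.

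We do borrow several ideas. Gathmann \cite{Gat} imposes tangency by differentiating the equation of the divisor at the marking, one order at a time and with boundary corrections. Abramovich, Cadman and Wise \cite{ACW} compare virtual classes by passing to the target $[\mathbb{A}^1/\Gm]$, showing that nondegenerate maps are dense, and applying Costello's formula. We follow this strategy, and for large $r$ the density statement for the stack $\Tfrak$ in \S\ref{sec: cycles} goes back to them. Treating the divisors one at a time is the rank reduction of \cite{NR,BNTY,BNR}. The torsor of connections is Atiyah's \cite{Ati}. The ingredient which appears to be new is the section $\nabla s$, which cuts out the maximal contact locus in one step and with no corrections.

\subsection*{User's guide}
In \S\ref{sec: reduction} we deduce Theorem~\ref{thm: main} from an identity which involves a single line bundle and does not involve $X$ (Theorem~\ref{thm: universal}). We prove that identity in \S\ref{sec: universal}. The only external inputs are the foundations of twisted stable maps and the formal properties of virtual classes listed in \S\ref{sec: virtual}.

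Chow groups are those of \cite{Kre}, with rational coefficients. Every universal curve is denoted by $\pi$, and $\omega$ is the relative dualising sheaf of the coarse curve. We identify a vector bundle with its total space and omit evident pullbacks.

\section{Reduction to the universal target}\label{sec: reduction}

\subsection{Geometric setup}\label{sec: setup}
Keep the hypotheses of Theorem~\ref{thm: main}. The sets $I_j$ may be empty, and we let $j(i)$ be the index with $i\in I_{j(i)}$. Let $\Acal=[\mathbb{A}^1/\Gm]$ be the stack of line bundles with a section. The equations $\sigma_i$ of the $D_i$ define a morphism $X\to\Acal^n$, which is smooth because $D$ has simple normal crossings. The multi-root stack is the fibre product
\[ \Xcal=X_{D,\vec r}=X\times_{\Acal^n}\Acal^n \]
along the morphism which raises the $i$th line bundle and section to the power $r_i$ \cite{Cad}.

A twisted stable map to $\Xcal$ therefore consists of a twisted curve $\Ccal$ with coarse curve $C$, a stable map $f\colon C\to X$, line bundles with sections $(\Lcal_i,t_i)$ on $\Ccal$, and isomorphisms
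\[ (\Lcal_i^{r_i},t_i^{r_i})\cong f^\star(\OO_X(D_i),\sigma_i). \]
Representability says that the stabilisers of $\Ccal$ act faithfully on $\oplus_i\Lcal_i$. As in \cite{AGV}, nodes are balanced and the marked gerbes are not trivialised. The space $\Kup(\Xcal)=\Kup^{\max}_{0,(I_1,\ldots,I_m)}(\Xcal,\beta)$ parametrises such maps of genus zero and class $\beta$ for which
\begin{equation}\label{eqn: ages}
\age_{x_j}\Lcal_i=\begin{cases} d_i/r_i & \text{if } i\in I_j,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
In other words, near $x_{j(i)}$ the bundle $\Lcal_i$ is isomorphic to $\OO_\Ccal(\tfrac{d_i}{r_i}x_{j(i)})$. The twisting index of $x_j$ is the least common denominator of its ages. It equals $\prod_{i\in I_j}r_i$ when the $r_i$ are pairwise coprime and each $r_i$ is prime to $d_i$.

Write $\Kup(X)=\Kup_{0,m}(X,\beta)$. The local class is by definition
\begin{equation}\label{eqn: local class}
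[\Kup_{0,m}(\oplus_{i=1}^n\OO_X(-D_i),\beta)]^{\virt}=\prod_{i=1}^n\e\big(\Rder^1\pi_\star f^\star\OO_X(-D_i)\big)\cap[\Kup(X)]^{\virt}.
\end{equation}

\subsection{Curves with line bundles}\label{sec: picard}
Let $\Pfrak$ be the stack of genus zero $m$-marked prestable curves $C$ with line bundles $L_1,\ldots,L_n$, where $L_i$ has total degree $d_i$ and nonnegative degree on every component. We bound the number of nodes by the maximum attained on $\Kup(X)$, so that $\Pfrak$ is of finite type. Since the $D_i$ are nef, the bundles $f^\star\OO_X(D_i)$ define a morphism $\Kup(X)\to\Pfrak$.

Let $\Ptw$ be the stack of twisted curves $\Ccal$ with line bundles $\Lcal_1,\ldots,\Lcal_n$ satisfying \eqref{eqn: ages}, such that the stabilisers act faithfully on $\oplus_i\Lcal_i$ and the powers $\Lcal_i^{r_i}$ descend to bundles $L_i$ on $C$ defining an object of $\Pfrak$. It comes with a morphism
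\[ \epsilon\colon\Ptw\to\Pfrak. \]

\begin{lemma}\label{lem: picard}
The stacks $\Pfrak$ and $\Ptw$ are smooth of the same pure dimension $p$, and in each of them the curves with exactly $k$ nodes occur in codimension $k$. The morphism $\epsilon$ is proper, of Deligne--Mumford type, and of degree $1/(r_1\cdots r_n)$.
\end{lemma}

\begin{proof}
The first sentence is true of the stacks of prestable curves and of twisted curves \cite{Ols}. Our stacks are open in the $n$-fold fibre powers of the corresponding universal Picard stacks, and these are smooth of relative dimension $-n$.

Let $U\to\Pfrak$ be a chart over which $C$ is projective, and let $\Gcal\to C$ be the gerbe parametrising an $r_i$th root of each $L_i$. By \cite[Theorem~1.4.1]{AV}, the morphism from the stack of twisted stable maps to $\Gcal/U$ to the stack of stable maps to $C/U$ is proper and of Deligne--Mumford type. Its fibre over the identity map of the marked curve $C$ contains $\Ptw\times_\Pfrak U$ as the open and closed substack defined by \eqref{eqn: ages}. So $\epsilon$ has the same two properties.

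If $C/U$ is smooth, then $\Ccal$ is the root stack of $C$ along the markings, with the prescribed indices. The bundle $\Lcal_i(-\tfrac{d_i}{r_i}x_{j(i)})$ has trivial ages and degree zero, so it is the pullback of a line bundle $N_i$ on the base:
\begin{equation}\label{eqn: smooth curves}
\Lcal_i=\OO_\Ccal(\tfrac{d_i}{r_i}x_{j(i)})\otimes\pi^\star N_i,\qquad L_i=\OO_C(d_ix_{j(i)})\otimes\pi^\star N_i^{r_i}.
\end{equation}
Choosing $\Lcal_i$ thus amounts to choosing an $r_i$th root of a given line bundle on the base. Over the dense locus of smooth curves, $\epsilon$ is therefore a gerbe banded by $\prod_i\mu_{r_i}$.
\end{proof}

We next introduce the spaces of sections. The degree conditions give $H^1(C,L_i)=0$, so
\[ \Sfrak_i=\pi_\star L_i \]
is a vector bundle of rank $d_i+1$ on $\Pfrak$. Let $b_i\colon\Stw_i\to\Ptw$ be its pullback, and let $a_i\colon\Tfrak_i\to\Ptw$ be the cone of sections of $\Lcal_i$. There is a morphism over $\Ptw$
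\[ \tau_i\colon\Tfrak_i\to\Stw_i,\qquad t\mapsto t^{r_i}. \]

Finally, put $F_i=\pi_\star(L_i\otimes\omega(x_{j(i)}))$. The degree conditions also give $H^1(C,L_i\otimes\omega)=H^0(C,L_i^{-1})^\vee=0$. Taking the residue at $x_{j(i)}$ and applying Serre duality, we obtain an exact sequence
\[ 0\to(\Rder^1\pi_\star L_i^{-1})^\vee\to F_i\to x_{j(i)}^\star L_i\to0 \]
whose first term has rank $d_i-1$. Hence $F_i$ is a vector bundle of rank $d_i$ on $\Pfrak$, its formation commutes with base change, and
\begin{equation}\label{eqn: euler class}
\e(F_i)=(-1)^{d_i-1}\,\mathrm{c}_1(x_{j(i)}^\star L_i)\cdot\e(\Rder^1\pi_\star L_i^{-1}).
\end{equation}

\subsection{Virtual classes}\label{sec: virtual}
The stacks just defined are of finite type with affine stabilisers, so the following standard facts apply to them.

\begin{enumerate}
\item[(V1)] A morphism $a\colon M\to B$ of Deligne--Mumford type with a perfect obstruction theory defines virtual pullbacks $a^!\colon A_\star(B')\to A_\star(M\times_BB')$ for all $B'\to B$. These are compatible with base change of $a$. They commute with finite pushforward, with Chern classes and with each other, and they compose along compatible triples \cite[\S4]{Man}.\smallskip

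\item[(V2)] A smooth representable morphism of targets $Y\to Y'$ induces a morphism between the stacks of maps from twisted curves, with perfect obstruction theory $(\Rder\pi_\star f^\star\Tan_{Y/Y'})^\vee$. This construction respects base change and takes composites to compatible triples; see \cite{Web} and \cite[Appendix~A]{CJW}. If $Y$ is a smooth Deligne--Mumford stack with a morphism to $Y'=\Bcal\Gm^n$, the resulting class on the space of twisted stable maps to $Y$ is the usual virtual class. Indeed, the stack of maps to $\Bcal\Gm^n$ is smooth over the stack of curves, and replacing one smooth base by the other does not affect the class \cite{KKP}.\smallskip

\item[(V3)] Let $B'\to B$ be proper, of Deligne--Mumford type and of degree $q$, between stacks of the same pure dimension. If $M$ is a Deligne--Mumford stack and $g\colon M\to B$ has a perfect obstruction theory, then $g^![B']$ pushes forward to $q\cdot g^![B]$. This is Costello's formula, in the form \cite[Theorem~1.1]{HW}.
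\end{enumerate}
In particular $a_i$ has the obstruction theory $(\Rder\pi_\star\Lcal_i)^\vee$, and $b_i^!$ is flat pullback.

\subsection{Local-orbifold correspondence}
By \eqref{eqn: local class} and \eqref{eqn: euler class}, Theorem~\ref{thm: main} is equivalent to the following statement.

\begin{theorem}\label{thm: correspondence}
If $r_i>d_i>0$ for all $i$, then
\[ \rho_\star[\Kup(\Xcal)]^{\virt}=\prod_{i=1}^n\e(F_i)\cap[\Kup(X)]^{\virt}. \]
\end{theorem}

\begin{proof}
Let $\Sfrak$ be the fibre product of the $\Sfrak_i$ over $\Pfrak$, and let $\Stw$ and $\Tfrak$ be the fibre products of the $\Stw_i$ and of the $\Tfrak_i$ over $\Ptw$. Thus $\Sfrak$ and $\Tfrak$ are open in the stacks of maps to $\Acal^n$ from prestable curves and from twisted curves, respectively. The description of $\Kup(\Xcal)$ in \S\ref{sec: setup} says that it is the fibre product $\Kup(X)\times_\Sfrak\Tfrak$. We obtain a cartesian diagram whose top row composes to $\rho$:
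\[
\begin{tikzcd}
\Kup(\Xcal)\ar[r,"\tau"]\ar[d]\ar[rd,phantom,"\square"] & \Kup'\ar[r,"\epsilon"]\ar[d]\ar[rd,phantom,"\square"] & \Kup(X)\ar[d,"g"]\\
\Tfrak\ar[r,"\tau"'] & \Stw\ar[r,"\epsilon"'] & \Sfrak.
\end{tikzcd}
\]
Apply (V2) to the towers $X\to\Acal^n\to\Bcal\Gm^n$ and $\Xcal\to\Acal^n\to\Bcal\Gm^n$. Since $\Xcal\to\Acal^n$ is a base change of $X\to\Acal^n$, and pullback from $C$ to $\Ccal$ preserves cohomology, the obstruction theory of the left vertical arrow is pulled back from that of $g$. Therefore
\begin{equation}\label{eqn: virtual classes}
[\Kup(X)]^{\virt}=g^![\Sfrak],\qquad[\Kup(\Xcal)]^{\virt}=g^!a_1^!\cdots a_n^![\Ptw].
\end{equation}

Theorem~\ref{thm: universal} below states that $\tau_i$ is finite and that $\tau_{i\star}a_i^![\Ptw]=r_i\,\e(F_i)\cap b_i^![\Ptw]$. Apply $b_1^!\cdots b_{i-1}^!a_{i+1}^!\cdots a_n^!$ to both sides and reorder the operations using (V1). The result is
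\[
\tau_{i\star}\big(b_1^!\cdots b_{i-1}^!\,a_i^!\cdots a_n^![\Ptw]\big)=r_i\,\e(F_i)\cap b_1^!\cdots b_i^!\,a_{i+1}^!\cdots a_n^![\Ptw].
\]
Using this for $i=1,\ldots,n$ in turn gives $\tau_\star a_1^!\cdots a_n^![\Ptw]=\prod_ir_i\,\e(F_i)\cap[\Stw]$. Together with \eqref{eqn: virtual classes}, this yields
\[
\rho_\star[\Kup(\Xcal)]^{\virt}=\epsilon_\star g^!\tau_\star a_1^!\cdots a_n^![\Ptw]=\prod_{i=1}^nr_i\,\e(F_i)\cap\epsilon_\star g^![\Stw].
\]
By (V3) and Lemma~\ref{lem: picard} we have $\epsilon_\star g^![\Stw]=[\Kup(X)]^{\virt}/(r_1\cdots r_n)$, and the factors $r_i$ cancel.
\end{proof}

\section{Local-orbifold correspondence for the universal target}\label{sec: universal}

\noindent We now fix an index $i$ and drop it from the notation. For the rest of the proof $\Tfrak$, $\Stw$ and $\tau$ stand for $\Tfrak_i$, $\Stw_i$ and $\tau_i$, and $x$ stands for $x_{j(i)}$.

\begin{theorem}\label{thm: universal}
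The morphism $\tau\colon\Tfrak\to\Stw$ is finite, and
\[ \tau_\star a^![\Ptw]=r\,\e(F)\cap[\Stw]. \]
\end{theorem}

We construct a section of $F$ on $\Stw$ (\S\ref{sec: connection}), compare its zero locus with $\Tfrak$ over smooth curves (\S\ref{sec: smooth}), and bound both over nodal curves (\S\ref{sec: nodal}).

\subsection{Setting up the connection}\label{sec: connection}
Let $C\to U$ be a family of genus zero prestable curves with a marking $x$, and write $\dd$ for the composite $\OO_C\to\Omega_{C/U}\to\omega\subseteq\omega(x)$. By a \textbf{connection} on a line bundle $L$ we mean an $\OO_U$-linear map $\nabla\colon L\to L\otimes\omega(x)$ satisfying $\nabla(hs)=h\nabla s+s\otimes\dd h$.

\begin{lemma}\label{lem: connection}
Every line bundle on $C$ has a unique connection. Its formation commutes with base change.
\end{lemma}

\begin{proof}
A connection exists on any open set where $L$ is trivial, and any two differ by a section of $\omega(x)$. So connections form a torsor under $\omega(x)$. On each fibre $\omega(x)$ is Serre dual to $\OO(-x)$, which has no cohomology because the fibre is connected of genus zero. For affine $U$ it follows that $H^0(C,\omega(x))=H^1(C,\omega(x))=0$, so the torsor has exactly one section. Uniqueness gives gluing over $U$ and compatibility with base change.
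\end{proof}

Apply this to the universal bundle $L$ over $\Ptw$ and push forward. We obtain a map of vector bundles $\nabla\colon\pi_\star L\to F$, that is, a section of $F$ on $\Stw$. Denote its zero scheme by
\[ \Zfrak=\{\nabla s=0\}\subseteq\Stw. \]

\subsection{Smooth curves}\label{sec: smooth}
Over the open substack of smooth curves, \eqref{eqn: smooth curves} reads
\[ \Lcal=\OO_\Ccal(\tfrac dr\cdot x)\otimes\pi^\star N,\qquad L=\OO_C(d\cdot x)\otimes\pi^\star N^r. \]
Since $0<d/r<1$, the pushforward of $\OO_\Ccal(\tfrac dr\cdot x)$ to $C$ is $\OO_C$. Hence $\Rder\pi_\star\Lcal=N$.

Differentiation of rational functions is a connection on $\OO_C(d\cdot x)$, so by uniqueness it induces $\nabla$. In a coordinate with $x=\infty$, the map $\pi_\star L\to F$ is given on each fibre by differentiating polynomials of degree at most $d$. It is therefore surjective, and its kernel is the line subbundle $N^r$ of constants. We conclude that over smooth curves, and scheme-theoretically,
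\begin{equation}\label{eqn: interior}
\Tfrak=N,\qquad\Zfrak=N^r,\qquad\tau\colon N\to N^r\text{ is the $r$th power map.}
\end{equation}

If $z$ is a local coordinate vanishing at $x$, the generator $z^{-d}$ of $\OO_C(d\cdot x)$ has derivative $-d\cdot z^{-d}\,\dd z/z$. So $\nabla$ has residue $-d$ at $x$. This residue is a regular function on the smooth stack $\Ptw$, in which smooth curves are dense. It therefore equals $-d$ for nodal curves as well.

\subsection{Nodal curves}\label{sec: nodal}
The same argument bounds the fibres of $\Tfrak$ and of $\Zfrak$.

\begin{lemma}\label{lem: nodal}
Over a geometric point of $\Ptw$ whose curve has $k\geq1$ nodes, the fibres of $\Tfrak$ and of $\Zfrak$ have dimension at most $k$.
\end{lemma}

\begin{proof}
The fibre is a vector space $V$, consisting either of the sections $t$ of $\Lcal$ or of the sections $s$ of $L$ with $\nabla s=0$. In the first case we put $s=t^r$. Let $C_0,\ldots,C_k$ be the components of $C$, with $x\in C_0$. The degrees of $L$ on the components are nonnegative with sum $d$, so each is at most $d$. We make two observations.

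\emph{The restriction of $V$ to any component has dimension at most one.} For $\Zfrak$, the ratio of two nonzero flat sections has zero derivative and so is constant. For $\Tfrak$, two independent sections would have a nonzero linear combination $t$ vanishing at a chosen non-stacky point. Then $s$ would vanish there to order at least $r>d$, which is impossible.

\emph{The section $s$ vanishes at $x$ to order at least $d$.} For $\Tfrak$ this holds because $\Lcal$ has age $d/r$ at $x$. For $\Zfrak$, suppose that $s$ has finite order $\ell$ at $x$. Then $\nabla s/s$ has residue $\ell-d$, so $\ell=d$.

Now suppose that an element of $V$ vanishes on $C_1,\ldots,C_k$. As $k\geq1$, the component $C_0$ contains a node, and $s$ vanishes there. Counting the zeros at $x$, we find that $s|_{C_0}$ has at least $d+1$ zeros, so it is identically zero. Thus $V$ embeds in the direct sum of its restrictions to $C_1,\ldots,C_k$, which has dimension at most $k$.
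\end{proof}

\subsection{Comparison of cycles}\label{sec: cycles}

\begin{proof}[Proof of Theorem~\ref{thm: universal}]
Locally on $\Ptw$, represent $\Rder\pi_\star\Lcal$ by a map of vector bundles $E^0\to E^1$. Then $\Tfrak\subseteq E^0$ is the zero scheme of the induced section of $E^1$. The morphism $\tau$ is a map of cones, homogeneous of degree $r$. On a reduced curve $t^r=0$ implies $t=0$, so the preimage of the zero section is supported on the zero section. By the graded Nakayama lemma, $\tau$ is finite.

Both $\Tfrak$ and $\Zfrak$ are locally zero schemes of sections of vector bundles on smooth stacks. Both have expected dimension $p+1$: we have $\operatorname{rk}E^0-\operatorname{rk}E^1=1$ by \S\ref{sec: smooth}, and $\operatorname{rk}\pi_\star L-\operatorname{rk}F=1$. So all their irreducible components have dimension at least $p+1$. On the other hand, by Lemmas~\ref{lem: picard} and~\ref{lem: nodal}, the parts lying over curves with $k\geq1$ nodes have dimension at most
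\[ (p-k)+k=p. \]
Hence the open substacks described in \eqref{eqn: interior} are dense, and $\Tfrak$ and $\Zfrak$ have pure dimension $p+1$. The sections defining them are thus regular, which gives
\[ a^![\Ptw]=[\Tfrak],\qquad\e(F)\cap[\Stw]=[\Zfrak]. \]
By \eqref{eqn: interior}, the morphism $\tau$ maps a smooth dense open substack of $\Tfrak$ onto a smooth dense open substack of $\Zfrak$ with degree $r$. Therefore $\tau_\star[\Tfrak]=r[\Zfrak]$.
\end{proof}

This completes the proof of Theorem~\ref{thm: main}.

\begin{remark}
The bound $r>d$ cannot be relaxed. If $r\leq d$, the age of $\Lcal$ at $x$ is the fractional part of $d/r$, and $\chi(\Lcal)=1+\lfloor d/r\rfloor>1$. The two sides of Theorem~\ref{thm: main} then have different dimensions.
\end{remark}

\begin{remark}
As a check on the constants, take $X=\PP^1$, $D_1=0$, $D_2=\infty$ and $I_j=\{j\}$ for $j=1,2$, in degree $d$. The connections $\nabla_1,\nabla_2$ on $f^\star\OO(1)$ with poles at $x_1,x_2$ differ by a section $\eta=\nabla_2-\nabla_1$ of $\omega(x_1+x_2)$ with residues $d$ and $-d$. This has the form $d\cdot\dd z/z$ on each component of the chain joining $x_1$ to $x_2$, and vanishes elsewhere. Put $s_j=f^\star\sigma_j$. If $\nabla_1s_1=\nabla_2s_2=0$, then $\dd f/f=\eta$ on every noncontracted component. Such a component thus lies on the chain and has degree $d$, and by stability it is the whole curve. By \S\ref{sec: smooth} the zero scheme is then the reduced point $z\mapsto z^d$, with automorphism group $\mu_d$. Hence $\e(F_1)\e(F_2)$ integrates to $1/d$ over $\Kup_{0,2}(\PP^1,d)$. By \eqref{eqn: euler class} and the divisor axiom, the local invariant of $\OO_{\PP^1}(-1)^{\oplus2}$ is $1/d^3$, which is the Aspinwall--Morrison formula \cite{AM}.
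\end{remark}

\end{document}
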